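\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bl}{\overline{\triangle}}

\begin{document}

\title[The first eigenvalue of a minimal hypersurface]{A short proof of a first
eigenvalue bound for minimal hypersurfaces of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C42, 58J50}
\keywords{minimal hypersurface, first eigenvalue, Reilly's formula, Yau's conjecture}

\begin{abstract}
Consider a closed embedded minimal hypersurface $\Sigma\subset\Sph^{m+1}$, and
write $\Lambda$ for the maximum length of its second fundamental form. We give a
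short proof that
\[
\lambda_1(\Sigma)>\frac m2+\frac{m^2}{2056\,\Lambda^2}
\qquad\text{if }\Lambda>\sqrt m,
\]
which implies the estimate of Jim\'enez, Tapia Chinchay and Zhou. We extend a
first eigenfunction by a solution of $\bl v=-\lambda_1(\Sigma)v$ instead of a
harmonic function. The bound then follows from one application of Reilly's
formula and from Taylor's formula along the normal geodesics.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Sigma$ is a closed embedded minimal hypersurface of the unit sphere
$\Sph^{m+1}\subset\mathbb R^{m+2}$, and $\lambda_1(\Sigma)$ is the smallest
positive eigenvalue of its Laplacian $\triangle$. Each coordinate function
satisfies $\triangle x_i=-mx_i$ on $\Sigma$, so $\lambda_1(\Sigma)\le m$. Yau's
conjecture \cite{Yau} asserts that equality always holds.

Choi and Wang \cite{CW} obtained $\lambda_1(\Sigma)\ge m/2$ by applying Reilly's
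formula to the harmonic extension of an eigenfunction, and Barros and Bessa
\cite{BB} showed that this inequality is strict. Explicit gaps are known in terms
of $\Lambda:=\max_\Sigma|A|$, where $A$ is the second fundamental form. Gaps of
order $\Lambda^{-6}$ were found by Zhao \cite{Z1} for $m=2$ and by Duncan, Sire
and Spruck \cite{DSS} for all $m$. Jim\'enez, Tapia Chinchay and Zhou \cite{JTZ}
reached the order $\Lambda^{-2}$ with the estimate \eqref{JTZ} below. Our purpose
is to give a simpler proof of their theorem, in a somewhat stronger form.

\begin{thm}\label{main}
Let $\Sigma\subset\Sph^{m+1}$ be a closed embedded minimal hypersurface and
$\Lambda=\max_\Sigma|A|$. If $\Lambda\le\sqrt m$, then $\lambda_1(\Sigma)=m$. If
$\Lambda>\sqrt m$, then
\begin{equation}\label{new}
\lambda_1(\Sigma)>\frac m2+\frac{m^2}{2056\,\Lambda^2}.
\end{equation}
In both cases,
\begin{equation}\label{JTZ}
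\lambda_1(\Sigma)>\frac m2+\frac{m(m+1)}{32(12\Lambda+m+11)^2+8}.
\end{equation}
\end{thm}

\begin{rem}
Two recent preprints give larger gaps than \eqref{new}. Yu \cite{Yu}, whose proof
is the shortest earlier one we know, obtains the same order $m^2/\Lambda^2$ with
a better constant. Zhao \cite{Z2} obtains the order $\Lambda^{-1}$ by a much
longer argument involving third derivatives. The contribution of this note is
the proof, and we have not tried to optimize the constant.
\end{rem}

Two sections follow. In Section \ref{s2} we put $\lambda=\lambda_1(\Sigma)$ and
extend an eigenfunction to one side $\Omega$ of $\Sigma$ by solving
$\bl v=-\lambda v$, where bars indicate the operators of $\Sph^{m+1}$. For this
extension Reilly's formula reads
\[
\int_\Omega\big(\lambda^2v^2+|\bn^2v|^2\big)\,dV
\le(2\lambda-m)\int_\Omega|\bn v|^2\,dV .
\]
Since the left side contains both $v$ and its Hessian, all that remains is to
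interpolate between them. We deduce Theorem \ref{main} from an interpolation
inequality that holds for every smooth function. In Section \ref{s3} we prove
that inequality by Taylor's formula in one variable, and we close with a
comparison with \cite{JTZ} and \cite{Yu}.

Several ideas come from earlier work. The use of Reilly's formula and the choice
of the side $\Omega$ are due to \cite{CW}. An $L^2$ term was first brought into
this argument in \cite{BB}, through an auxiliary Poisson problem, and \cite{JTZ}
is built on that term. Retaining the Hessian and working in a collar of width
about $1/\Lambda$ goes back to \cite{Z1,DSS}. What we have not found in the
literature on this problem is the extension with the same eigenvalue $\lambda$,
and the resulting reduction to a one-variable inequality.

\section{An eigenvalue estimate via a Helmholtz extension}\label{s2}

By Frankel's theorem \cite{F}, any two closed minimal hypersurfaces of the sphere
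meet. Hence $\Sigma$ is connected, and it is the common boundary of two domains.
Let $\Omega$ be one of them, $\nu$ its outward unit normal and $A=\bn\nu$. Since
$\operatorname{tr}A=0$ and the sphere has Ricci curvature $m$, Reilly's formula
\cite{R} states that for $v\in C^\infty(\overline\Omega)$, with $h=v|_\Sigma$ and
$v_\nu=\partial v/\partial\nu$,
\begin{equation}\label{reilly}
\int_\Omega\big((\bl v)^2-|\bn^2v|^2-m|\bn v|^2\big)\,dV
=\int_\Sigma\big(2v_\nu\,\triangle h+\langle A\nabla h,\nabla h\rangle\big)\,dS .
\end{equation}

Write $\lambda=\lambda_1(\Sigma)$ and fix $\varphi\not\equiv0$ with
$\triangle\varphi=-\lambda\varphi$. Passing to the other domain changes the sign
of $A$, so we may choose $\Omega$ with
$\int_\Sigma\langle A\nabla\varphi,\nabla\varphi\rangle\,dS\ge0$.

\begin{prop}\label{ext}
There is a nonzero $v\in C^\infty(\overline\Omega)$ with $\bl v=-\lambda v$ and
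\begin{equation}\label{key}
\int_\Omega\big(\lambda^2v^2+|\bn^2v|^2\big)\,dV
\le(2\lambda-m)\int_\Omega|\bn v|^2\,dV .
\end{equation}
\end{prop}

\begin{proof}
By the Fredholm alternative, the equation $\bl v=-\lambda v$ has either a
solution with boundary values $\varphi$ or a nonzero solution with boundary
values $0$. In both cases $v\not\equiv0$ and $v|_\Sigma$ is a multiple of
$\varphi$. Green's formula gives
\begin{equation}\label{green}
\int_\Sigma vv_\nu\,dS=\int_\Omega\big(|\bn v|^2-\lambda v^2\big)\,dV .
\end{equation}
By \eqref{reilly} and the choice of $\Omega$,
\[
\int_\Omega\big(\lambda^2v^2-|\bn^2v|^2-m|\bn v|^2\big)\,dV
\ge-2\lambda\int_\Sigma vv_\nu\,dS
=\int_\Omega\big(2\lambda^2v^2-2\lambda|\bn v|^2\big)\,dV,
\]
and this is \eqref{key}.
\end{proof}

The other ingredient is the following inequality, proved in Section \ref{s3}.

\begin{prop}\label{trace}
If $\Lambda>\sqrt m$, then every $v\in C^\infty(\overline\Omega)$ satisfies
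\[
\int_\Sigma|vv_\nu|\,dS\le256\Lambda^2\int_\Omega v^2\,dV
+\frac1{12\Lambda^2}\int_\Omega|\bn^2v|^2\,dV .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\Lambda>\sqrt m$, so that $\lambda\le m<\Lambda^2$. Let $v$
be given by Proposition \ref{ext}. The left side of \eqref{key} is positive, so
$\bn v\not\equiv0$ and $\lambda>m/2$. We use in turn \eqref{green} with
Proposition \ref{trace}, then $\lambda<\Lambda^2$, and then \eqref{key}:
\begin{align*}
\int_\Omega|\bn v|^2\,dV
&\le(\lambda+256\Lambda^2)\int_\Omega v^2\,dV
   +\frac1{12\Lambda^2}\int_\Omega|\bn^2v|^2\,dV\\
&\le\frac{257\Lambda^2}{\lambda^2}\int_\Omega\big(\lambda^2v^2+|\bn^2v|^2\big)\,dV
\le\frac{257\Lambda^2}{\lambda^2}\,(2\lambda-m)\int_\Omega|\bn v|^2\,dV .
\end{align*}
Therefore $2\lambda-m\ge\lambda^2/(257\Lambda^2)>m^2/(1028\Lambda^2)$, which is
\eqref{new}. This implies \eqref{JTZ}, because
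\[
\frac{m(m+1)}{32(12\Lambda+m+11)^2+8}<\frac{2m^2}{32(12\Lambda)^2}
=\frac{m^2}{2304\,\Lambda^2}.
\]

The case $\Lambda\le\sqrt m$ is classical, and we treat it as in \cite{JTZ}. By
the theorems of Simons \cite{S}, Chern, do Carmo and Kobayashi \cite{CCK} and
Lawson \cite{L}, a closed embedded minimal hypersurface with $|A|^2\le m$ is a
great sphere or a product
$\Sph^k(\sqrt{k/m})\times\Sph^{m-k}(\sqrt{(m-k)/m})$ with $0<k<m$. As
$\lambda_1(\Sph^k(r))=k/r^2$, all of these have $\lambda=m$. Then \eqref{JTZ}
holds because its last term is less than $1/32$.
\end{proof}

\section{A boundary estimate via Taylor's formula}\label{s3}

It remains to prove Proposition \ref{trace}. Assume $\Lambda>\sqrt m$, put
$T=1/(4\Lambda)<1/4$, and consider the normal exponential map
\[
\Phi(x,t)=(\cos t)\,x-(\sin t)\,\nu(x),\qquad x\in\Sigma,\quad |t|\le T.
\]
The curves $t\mapsto\Phi(x,t)$ are unit speed geodesics that enter $\Omega$ at
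$t=0$. If $k_1,\dots,k_m$ are the eigenvalues of $A$ at $x$, the Jacobian of
$\Phi$ is
\[
\theta(x,t)=\prod_{i=1}^m(\cos t-k_i\sin t).
\]
The injectivity in the next lemma follows from Howard's rolling theorem
\cite[Theorem 3]{H}, and the earlier proofs use it as well. For completeness we
include the usual touching argument.

\begin{lem}\label{collar}
On $\Sigma\times(-T,T)$ we have $\theta\ge7/8$, and $\Phi$ is injective.
Consequently $\Phi$ maps $\Sigma\times(0,T)$ into $\Omega$, and for every
continuous $F\ge0$ on $\overline\Omega$,
\begin{equation}\label{fubini}
\int_\Sigma\int_0^TF(\Phi(x,t))\,dt\,dS\le\frac87\int_\Omega F\,dV .
\end{equation}
\end{lem}

\begin{proof}
Each factor of $\theta$ is at least $1-T^2/2-\Lambda T\ge23/32>1/\sqrt2$. Hence
\begin{equation}\label{concave}
0>\partial_t^2\log\theta=-\sum_{i=1}^m\frac{1+k_i^2}{(\cos t-k_i\sin t)^2}
\ge-2(m+\Lambda^2)\ge-4\Lambda^2 .
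\end{equation}
At $t=0$ we have $\log\theta=0$ and, by minimality, $\partial_t\log\theta=0$. So
$\theta\ge e^{-2\Lambda^2T^2}=e^{-1/8}\ge7/8$. In particular, $\Phi$ is a local
diffeomorphism.

Let $r\le T$ be the largest number such that $\Phi$ is injective on
$\Sigma\times(-r,r)$. It is positive because $\Sigma$ is embedded. Suppose that
$r<T$. By compactness and local injectivity, two distinct points of
$\Sigma\times[-r,r]$ have the same image $p$. Composing $|t|$ with the two
corresponding local inverses of $\Phi$ gives functions $d_1,d_2$ near $p$, with
unit gradient wherever they are nonzero. We have $d_i(p)\le r$, while the open
sets $\{d_1<r\}$ and $\{d_2<r\}$ are disjoint. This forces $d_1(p)=d_2(p)=r$ and
$\bn d_1(p)=-\bn d_2(p)$, and also $d_2\ge r$ on $\{d_1=r\}$. Thus $p$ is a
critical point of $d_1+d_2$ and minimizes it on $\{d_1=r\}$. Since
$\bn^2d_i(\bn d_i,\bn d_i)=0$, it follows that $\bl(d_1+d_2)(p)\ge0$. On the
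other hand, each $\bl d_i(p)$ is a value of
$\operatorname{sgn}(t)\,\partial_t\log\theta$ at $|t|=r$, which is negative by
\eqref{concave}. This contradiction shows that $r=T$.

By injectivity, the normal geodesics do not return to $\Sigma$ for $0<t<T$, so
they stay in $\Omega$. The change of variables formula now gives \eqref{fubini}.
\end{proof}

We also need an elementary inequality of Landau--Kolmogorov type.

\begin{lem}\label{taylor}
Every $f\in C^2([0,T])$ satisfies
\[
|f(0)f'(0)|\le\frac{14}{T^2}\int_0^Tf^2\,dt+\frac{7T^2}6\int_0^T(f'')^2\,dt .
\]
\end{lem}

\begin{proof}
After rescaling, $T=1$. Write $f(t)=a+bt+R(t)$, where $a=f(0)$, $b=f'(0)$ and
$R(t)=\int_0^t(t-s)f''(s)\,ds$. By the Cauchy--Schwarz inequality,
$R(t)^2\le\frac{t^3}3\int_0^1(f'')^2$. Since
$a^2+b^2/3\ge\frac2{\sqrt3}|ab|\ge\frac87|ab|$, we get
\[
\frac{|ab|}7\le a^2+ab+\frac{b^2}3=\int_0^1(f-R)^2\,dt
\le2\int_0^1f^2\,dt+\frac16\int_0^1(f'')^2\,dt .\qedhere
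\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{trace}]
For $x\in\Sigma$, let $f(t)=v(\Phi(x,t))$. Then $|f(0)f'(0)|=|vv_\nu|(x)$, and
$|f''(t)|\le|\bn^2v|(\Phi(x,t))$ because $\Phi(x,\cdot)$ is a unit speed
geodesic. Integrating Lemma \ref{taylor} over $\Sigma$ and using \eqref{fubini},
we find
\[
\int_\Sigma|vv_\nu|\,dS\le\frac{16}{T^2}\int_\Omega v^2\,dV
+\frac{4T^2}3\int_\Omega|\bn^2v|^2\,dV .
\]
As $T=1/(4\Lambda)$, this is the claim.
\end{proof}

We end by comparing this argument with the two closest ones, both of which use
the harmonic extension $u$ of $\varphi$. The proof in \cite{JTZ} solves a second
boundary value problem to reach the Barros--Bessa inequality. It then bounds
$\int_\Omega|\bn u|^2$ from above with a cut-off test function, and bounds
$\int_\Omega u^2$ from below with a differential inequality on the parallel
domains. Yu \cite{Yu} proves the sharper estimate
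\[
\lambda_1(\Sigma)\ge\frac m2+\frac{m^2}{27\big(\sqrt{\Lambda^2+2m}+\Lambda\big)^2}.
\]
After Reilly's formula, he applies Bochner's formula on the parallel domains to
derive a second order differential inequality for their Dirichlet energy, and
integrates it twice. A further application of Bochner's formula then bounds the
Hessian from below. Both proofs quote from \cite{DSS} the embedded collar and a
bound for the mean curvature of the parallel hypersurfaces. In the proof above,
Lemma \ref{collar} takes the place of these quoted facts. The equation for $v$ is
used only in Proposition \ref{ext}, and all the estimates for solutions on the
collar are replaced by Lemma \ref{taylor}.

\end{document}
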